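\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem*{rmkF}{Remark on coefficients}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Tr}{\operatorname{trace}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\ft}{\mathfrak{t}}

\title[Poincar\'e series for spaces of commuting elements]{A direct proof of the Poincar\'e series formula for spaces of commuting elements}
\author{Claude}
\date{Autonomous unpublished manuscript}

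\begin{document}

\begin{abstract}
We give a short, self-contained proof of the Ramras--Stafa formula for the Poincar\'e series of the identity component of $\Hom(\Z^n,G)$, where $G$ is a compact connected Lie group. The proof keeps Baird's resolution of this space. It does without the classification of components, Borel's presentation of the cohomology of $G/T$, and the freeness of a polynomial ring over its Weyl group invariants. A nearest-point argument replaces the first of these, and a single involution replaces the other two.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $G$ be a compact connected Lie group of rank $r$, with maximal torus $T$ and Weyl group $W=N_G(T)/T$. The commuting $n$-tuples in $G$ form a closed subspace $\Hom(\Z^n,G)\subseteq G^n$, and we write $\Hom(\Z^n,G)_1$ for the component containing $(1,\dots,1)$. This article is concerned with the Poincar\'e series of that component, where $P(Y;q)=\sum_k \dim H_k(Y;\Q)\,q^k$.

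Baird \cite{Baird} identified the rational cohomology of $\Hom(\Z^n,G)_1$ with the $W$-invariants in the cohomology of $G/T\times T^n$. Ramras and Stafa \cite{RS} then found a closed formula for the Poincar\'e series. Their proof extracts it, by means of two stable splittings, from a series computed by Cohen, Reiner and Stafa \cite{CS}. The simplest earlier proof known to us is that of Kishimoto and Takeda \cite[Theorem 2.2]{KT}, who compute the Hilbert series of Baird's invariants directly. The same method is used in \cite{FLS}.

\subsection{Main results}

We reprove the following theorem.

\begin{thm}[Ramras--Stafa {\cite[Theorem 1.1]{RS}}]\label{main}
For every compact connected Lie group $G$ and every $n\geq 0$,
\[
P(\Hom(\Z^n,G)_1;q)=\frac{\prod_{i=1}^r(1-q^{2d_i})}{|W|}
\sum_{w\in W}\frac{\det(1+qw)^n}{\det(1-q^2w)}.
\]
\end{thm}

Determinants are taken on $\ft^*$, the dual of the Lie algebra of $T$. The $d_i$ are the characteristic degrees of $W$, that is, the degrees of algebraically independent homogeneous generators of $(\Sym\ft^*)^W$ \cite{Chevalley,ST}.

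Written out in full, the proof in \cite{KT} depends on three structure theorems:
\begin{enumerate}
\item the description of the components of $\Hom(\Z^n,G)$ by Borel--Friedman--Morgan \cite{BFM} and Kac--Smilga \cite{KS}, which enters through \cite[Lemma 4.2]{Baird};
\item Borel's identification of $H^*(G/T)$ with the coinvariant algebra of $W$ \cite{Borel};
\item the decomposition of $\Sym\ft^*$ as the tensor product of its invariants and its coinvariants, with the resulting regularity of the sequence of basic invariants \cite{Chevalley}.
\end{enumerate}
The proof below uses none of them. In place of (1), we project a commuting tuple to the nearest point of a conjugation orbit. This also shows that $\Hom(\Z^n,G)_1$ is locally contractible, so no triangulation is needed. In place of (2) and (3), we observe that two self-maps of one bundle are conjugate and so have equal traces. This determines the Poincar\'e series up to a factor independent of $n$, and the factor is read off from the one-point space $\Hom(\Z^0,G)$. The outcome is
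\begin{equation}\label{ratio}
P(\Hom(\Z^n,G)_1;q)=
\sum_{w\in W}\frac{\det(1+qw)^n}{\det(1-q^2w)}
\Bigg/
\sum_{w\in W}\frac{1}{\det(1-q^2w)}.
\end{equation}
The rings $H^*(G/T)$ and $H^*(BG)$ are never determined. The characteristic degrees appear only in the last line of the proof, to rewrite the denominator of \eqref{ratio}.

The saving is thus in the argument as a whole: once Baird's theorem, (2) and (3) are granted, the computation in \cite{KT} is already brief. The remaining steps are not new, and we prove them so that nothing about commuting elements is assumed. The resolution of $\Hom(\Z^n,G)_1$ and the use of its acyclic fibres are Baird's. The height function on the flag manifold goes back to Bott \cite{Bott} and Hunt \cite{Hunt}, and the collapse of a spectral sequence by parity is a device used in \cite{Borel}. Averaging traces is Molien's method, applied to this problem in \cite{Baird,CS,KT}, and the identity for $n=0$ is noted as a consistency check in \cite{RS}. The two replacements are themselves built from familiar material. The first is a slice argument, and the second uses the left and right Weyl group actions of equivariant Schubert calculus (see \cite{Tymoczko}) and the well-known symmetry between them. We claim only their use to shorten this proof.

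\subsection{Structure of the paper}

Section~\ref{topology} identifies $\Hom(\Z^n,G)_1$ and expresses its cohomology as a space of $W$-invariants. Section~\ref{series} compares the two traces and proves Theorem~\ref{main}, together with its bigraded refinement. Section~\ref{example} works out an example.

\section{Topology of commuting elements and maximal tori}\label{topology}

Cohomology is singular with real coefficients, which gives the same Betti numbers as rational homology. A space is \emph{acyclic} if it has the cohomology of a point. It is \emph{locally contractible} if every neighborhood $V$ of a point contains a neighborhood of that point whose inclusion into $V$ is null-homotopic. Besides tubular neighborhoods, the K\"unneth theorem and the Serre spectral sequence, we use four textbook facts.

\begin{itemize}
\item[(A)] \emph{Maximal tori} \cite[Chapters IV and V]{BtD}. Let $K$ be a compact connected Lie group whose Lie algebra $\fk$ carries an invariant inner product. The maximal tori of $K$ are conjugate and have finite index in their normalizers. Any pairwise commuting elements of $\fk$ lie in the Lie algebra $\fs$ of a maximal torus. The complement $\fs^\perp$ is an orthogonal sum of root planes $\fk_\alpha$, and for $\eta\in\fs$ the map $\ad\eta$ acts on $\fk_\alpha$ as $\alpha(\eta)$ times a fixed quarter turn, where $0\neq\alpha\in\fs^*$.
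\item[(B)] \emph{Morse theory} \cite[Theorem 3.5]{Milnor}. A closed manifold with a Morse function is homotopy equivalent to a CW complex with one $k$-cell for each critical point of index $k$.
\item[(C)] \emph{Finite covers}. If a finite group $\Gamma$ acts freely and smoothly on a closed manifold $Y$, then $H^*(Y/\Gamma)\cong H^*(Y)^\Gamma$ and $\chi(Y)=|\Gamma|\,\chi(Y/\Gamma)$.
\item[(D)] \emph{The Vietoris--Begle theorem} \cite[Chapter 6, \S 9]{Spanier}. A continuous surjection between compact, metrizable, locally contractible spaces induces an isomorphism in cohomology if its fibres are acyclic closed manifolds. (The theorem is stated there for Alexander cohomology, which agrees with singular cohomology on all these spaces.)
\end{itemize}

\subsection{The space of maximal tori}

If $S$ is a maximal torus of $K$, then $K/N_K(S)$ parametrizes all the maximal tori of $K$. The following is classical; compare \cite[Proposition A.4]{Baird}.

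\begin{prop}\label{flag}
Let $K$ be a compact connected Lie group with maximal torus $S$. Then $H^*(K/S)$ vanishes in odd degrees, and $K/N_K(S)$ is acyclic.
\end{prop}

\begin{proof}
Choose $\xi\in\fs$ on which no root vanishes, so that its centralizer in $\fk$ is $\fs$. Define $h(kS)=\langle\Ad_k\xi,\xi\rangle$. With $\eta=\Ad_k\xi$ and $u\in\fk$, we have
\[
h(\exp(u)kS)=\langle\eta,\xi\rangle+\langle u,[\eta,\xi]\rangle
-\tfrac12\langle[u,\eta],[u,\xi]\rangle+O(|u|^3).
\]
So $kS$ is critical exactly when $\eta\in\fs$. Since the centralizer of $\eta$ is $\Ad_k\fs$, this happens exactly when $k\in N_K(S)$, and then no root vanishes on $\eta$. At such a point $u\in\fs^\perp$ is a local coordinate, and the quadratic term is
$-\frac12\sum_\alpha\alpha(\eta)\alpha(\xi)|u_\alpha|^2$,
where $u_\alpha$ is the component of $u$ in the plane $\fk_\alpha$. This form is nondegenerate of even index.

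By (B), the cohomology of $K/S$ lies in even degrees and $\chi(K/S)=|N_K(S)/S|$. By (C), the cohomology of $K/N_K(S)$ lies in even degrees and has Euler characteristic $1$, so it is one-dimensional.
\end{proof}

\subsection{The identity component}

The group $G$ acts on $G^n$ by simultaneous conjugation. We write $Z(x)$ for the stabilizer of a tuple $x$ and $Z(x)^0$ for its identity component, and we say that a subgroup \emph{contains} $x$ if it contains every $x_i$. Let $X\subseteq\Hom(\Z^n,G)$ be the set of tuples contained in some maximal torus of $G$.

\begin{lem}\label{tori}
For $x\in X$, the maximal tori of $G$ that contain $x$ are exactly the maximal tori of $Z(x)^0$.
\end{lem}

\begin{proof}
A maximal torus of $G$ containing $x$ lies in $Z(x)^0$ and is maximal there. One such torus exists, and every maximal torus of $Z(x)^0$ is conjugate to it by an element fixing $x$.
\end{proof}

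\begin{prop}\label{component}
The space $X$ equals $\Hom(\Z^n,G)_1$ and is locally contractible.
\end{prop}

\begin{proof}
As the image of $G\times T^n$ under conjugation, $X$ is compact and path-connected, and it contains $(1,\dots,1)$. For the first claim it therefore suffices to show that $X$ is open in $\Hom(\Z^n,G)$.

Fix $x\in X$. Its orbit $O\subseteq X$ is a compact submanifold of $G^n$. For a bi-invariant metric, each $y\in G^n$ close to $x$ has a unique nearest point $z\in O$, which depends continuously on $y$. Let $B\subseteq\fg$ be an $\Ad$-invariant open ball about $0$ on which $\exp$ is a diffeomorphism onto its image. For $y$ close enough to $x$ we can write
\[
y_i=z_i\exp(\xi_i),\qquad \xi_i\in B,
\]
with $\xi_i$ continuous in $y$. Since $\exp$ is equivariant and injective on $B$,
\begin{equation}\label{log}
\text{an element of $G$ that commutes with $\exp(\xi_i)$ fixes $\xi_i$.}
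\end{equation}

Now suppose that $y$ is a commuting tuple. Conjugation by $y_i$ is an isometry that fixes $y$ and preserves $O$, so it fixes $z$. Hence the $y_i$ and the $z_i$ generate an abelian group, and this group contains each $\exp(\xi_i)$. By \eqref{log}, each $\xi_i$ lies in the Lie algebra of $Z(z)$ and is fixed by each $\exp(\xi_j)$. It follows that $\exp(\tau\xi_i)$ commutes with $\exp(\xi_j)$ for all $\tau\in\R$, and so fixes $\xi_j$ by \eqref{log} again. Thus $[\xi_i,\xi_j]=0$.

By (A), the $\xi_i$ lie in the Lie algebra of one maximal torus of $Z(z)^0$. By Lemma~\ref{tori}, this is a maximal torus of $G$ containing $z$. Therefore
\begin{equation}\label{path}
\bigl(z_1\exp(\tau\xi_1),\dots,z_n\exp(\tau\xi_n)\bigr)\in X
\qquad\text{for } 0\leq\tau\leq1.
\end{equation}
Taking $\tau=1$ gives $y\in X$, so $X$ is open.

The homotopy \eqref{path} is continuous in $(y,\tau)$ and is constant for $y=x$. Given a neighborhood $V$ of $x$ in $X$, it therefore deforms a small enough neighborhood of $x$, within $V$, into a coordinate ball of $O$ contained in $V$. So $X$ is locally contractible.
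\end{proof}

If $\nu\in N_G(T)$ represents $w\in W$, then $w$ acts on $G/T$ by $gT\mapsto g\nu T$ and on $T^n$ by $t\mapsto\nu^{-1}t\nu$. The diagonal action on $G/T\times T^n$ is free.

\begin{prop}[Baird {\cite[Theorem 4.3]{Baird}}]\label{invariants}
There is an isomorphism
\[
H^*(\Hom(\Z^n,G)_1)\cong[H^*(G/T)\otimes H^*(T^n)]^W.
\]
\end{prop}

\begin{proof}
The assignment $(gT,t)\mapsto(gTg^{-1},gtg^{-1})$ identifies the closed manifold $M=(G/T\times T^n)/W$ with the set of pairs $(S,x)$, where $S$ is a maximal torus of $G$ containing the tuple $x$. Forgetting $S$ gives a continuous surjection $M\to X$. By Lemma~\ref{tori}, the group $K=Z(x)^0$ acts transitively on the fibre over $x$, which is therefore homeomorphic to $K/N_K(S)$. Propositions~\ref{flag} and~\ref{component} allow us to apply (D), so $H^*(X)\cong H^*(M)$. Now use (C) and the K\"unneth theorem.
\end{proof}

\section{Poincar\'e series of \texorpdfstring{$\Hom(\Z^n,G)_1$}{the identity component}}\label{series}

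The \emph{graded trace} of a self-map $f$ of a space $Y$ with finite Betti numbers is the series $\sum_k\Tr(f^*|H^k(Y))\,q^k$. Let $F_w(q)$ be the graded trace of $w\in W$ on $G/T$.

Naturally in automorphisms of $T$, the rings $H^*(T)$ and $H^*(BT)$ are the exterior and symmetric algebras on $\ft^*$, placed in degrees $1$ and $2$ respectively. Diagonalizing $w$ over $\C$ shows that its graded traces on $T$ and on $BT$ are
\begin{equation}\label{dets}
\det(1+qw)\qquad\text{and}\qquad\frac{1}{\det(1-q^2w)}.
\end{equation}
Since $W$ preserves an inner product, these are unchanged when $w$ is replaced by $w^{-1}$, so conventions about left and right actions do not matter.

\subsection{Comparing two traces}

\begin{prop}\label{swap}
The polynomial $c(q)=F_w(q)\det(1-q^2w)$ is independent of $w\in W$.
\end{prop}

\begin{proof}
Let $E$ be the total space of a universal principal $G$-bundle, so that $E/T=BT$. Consider the bundle
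\[
G/T\longrightarrow E\times_T(G/T)\longrightarrow BT,
\]
whose points we write as $[e,gT]$, with $[et,gT]=[e,tgT]$ for $t\in T$. Its structure group is connected, and by Proposition~\ref{flag} the term $E_2=H^*(BT)\otimes H^*(G/T)$ of its Serre spectral sequence lies in even total degree. The spectral sequence therefore collapses. By naturality, the graded trace of a fibre-preserving self-map is the product of its graded traces on the base and on the fibre.

Let $\nu\in N_G(T)$ represent $w$, and define three self-maps of the total space:
\[
R[e,gT]=[e,g\nu T],\qquad
L[e,gT]=[e\nu,\nu^{-1}gT],\qquad
\sigma[e,gT]=[eg,g^{-1}T].
\]
Then $\sigma^2=1$, and both $\sigma R$ and $L\sigma$ send $[e,gT]$ to $[eg\nu,\nu^{-1}g^{-1}T]$. So $R$ and $L$ are conjugate and have the same graded trace.

The map $R$ is the identity on the base and acts as $w$ on the fibre. The map $L$ acts as $w$ on the base, and on the fibre it is left translation by $\nu^{-1}$, which is homotopic to the identity because $G$ is connected. By \eqref{dets},
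\[
\frac{F_w(q)}{(1-q^2)^r}=\frac{F_1(q)}{\det(1-q^2w)}.\qedhere
\]
\end{proof}

\subsection{Hilbert--Poincar\'e series}

Following \cite{RS}, put
\[
P(\Hom(\Z^n,G)_1;q,s)=\sum_{i,j}\dim\,[H^i(G/T)\otimes H^j(T^n)]^W\,q^is^j.
\]
By Proposition~\ref{invariants}, setting $s=q$ gives the Poincar\'e series. So Theorem~\ref{main} is a special case of the next statement, which is the bigraded formula of \cite[\S 3]{RS}.

\begin{thm}\label{bigraded}
For every $n\geq0$,
\[
P(\Hom(\Z^n,G)_1;q,s)=\frac{\prod_{i=1}^r(1-q^{2d_i})}{|W|}
\sum_{w\in W}\frac{\det(1+sw)^n}{\det(1-q^2w)}.
\]
\end{thm}

\begin{proof}
The dimension of the invariants in a representation of $W$ is the average of its character. By \eqref{dets} and Proposition~\ref{swap}, the left side is therefore
\[
\frac1{|W|}\sum_{w\in W}F_w(q)\det(1+sw)^n
=\frac{c(q)}{|W|}\sum_{w\in W}\frac{\det(1+sw)^n}{\det(1-q^2w)}.
\]
For $n=0$ this is the Poincar\'e series of a point, so
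\[
\frac1{c(q)}=\frac1{|W|}\sum_{w\in W}\frac1{\det(1-q^2w)}.
\]
This proves \eqref{ratio}. By the same averaging, the right side of the last equation is the Hilbert series of $(\Sym\ft^*)^W$ in the variable $q^2$. By the definition of the characteristic degrees, it equals $\prod_i(1-q^{2d_i})^{-1}$.
\end{proof}

\begin{rmkF}
The same series give the Betti numbers over any field $\F$ whose characteristic does not divide $|W|$. Indeed, the Weyl group of each $Z(x)^0$, for $x\in X$, embeds in $W$. Hence the fibres of $M\to X$ are $\F$-acyclic, and Proposition~\ref{invariants} holds over $\F$ with the same proof. The integral cohomology groups of $G/T$ and $T^n$ are free, and the averaging idempotent is defined over $\Z[1/|W|]$. In each bidegree its rank is therefore the same over $\F$ as over $\R$.
\end{rmkF}

\section{An example}\label{example}

\begin{ex}[$G=SU(3)$]
Here $W$ is the symmetric group on three letters, and the data are as follows.
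\[
\begin{array}{l|c|c|c}
w & \text{number} & \det(1+qw) & \det(1-q^2w)\\ \hline
\text{identity} & 1 & (1+q)^2 & (1-q^2)^2\\
\text{transposition} & 3 & 1-q^2 & 1-q^4\\
\text{3-cycle} & 2 & 1-q+q^2 & 1+q^2+q^4
\end{array}
\]
Averaging the reciprocals of the last column over $W$ gives $1/c(q)$, with $c(q)=(1-q^4)(1-q^6)$, so the characteristic degrees need not be known in advance. Hence
\begin{multline*}
P(\Hom(\Z^n,SU(3))_1;q)=\tfrac16\bigl((1+q^2)(1+q^2+q^4)(1+q)^{2n}\\
+3(1-q^6)(1-q^2)^n+2(1-q^2)(1-q^4)(1-q+q^2)^n\bigr).
\end{multline*}
For $n=2$ this is $1+q^2+2q^3+2q^4+4q^5+q^6+2q^7+3q^8$, in agreement with \cite{KT}.
\end{ex}

\begin{thebibliography}{99}

\bibitem{Baird} T.~J. Baird, \emph{Cohomology of the space of commuting $n$-tuples in a compact Lie group}, Algebr. Geom. Topol. \textbf{7} (2007), 737--754; arXiv:math/0610761.

\bibitem{Borel} A. Borel, \emph{Sur la cohomologie des espaces fibr\'es principaux et des espaces homog\`enes de groupes de Lie compacts}, Ann. of Math. \textbf{57} (1953), 115--207.

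\bibitem{BFM} A. Borel, R. Friedman and J.~W. Morgan, \emph{Almost commuting elements in compact Lie groups}, Mem. Amer. Math. Soc. \textbf{157} (2002), no.~747; arXiv:math/9907007.

\bibitem{Bott} R. Bott, \emph{An application of the Morse theory to the topology of Lie-groups}, Bull. Soc. Math. France \textbf{84} (1956), 251--281.

\bibitem{BtD} T. Br\"ocker and T. tom Dieck, \emph{Representations of compact Lie groups}, Graduate Texts in Mathematics 98, Springer, 1985.

\bibitem{Chevalley} C. Chevalley, \emph{Invariants of finite groups generated by reflections}, Amer. J. Math. \textbf{77} (1955), 778--782.

\bibitem{CS} F.~R. Cohen and M. Stafa, \emph{On spaces of commuting elements in Lie groups}, with an appendix by V. Reiner, Math. Proc. Cambridge Philos. Soc. \textbf{161} (2016), 381--407; arXiv:1402.6309.

\bibitem{FLS} C. Florentino, S. Lawton and J. Silva, \emph{Mixed Hodge structures on character varieties of nilpotent groups}, arXiv:2110.07060.

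\bibitem{Hunt} G.~A. Hunt, \emph{A theorem of \'Elie Cartan}, Proc. Amer. Math. Soc. \textbf{7} (1956), 307--308.

\bibitem{KS} V.~G. Kac and A.~V. Smilga, \emph{Vacuum structure in supersymmetric Yang--Mills theories with any gauge group}, in: The many faces of the superworld, World Scientific, 2000, 185--234.

\bibitem{KT} D. Kishimoto and M. Takeda, \emph{Spaces of commuting elements in the classical groups}, Adv. Math. \textbf{386} (2021), 107809; arXiv:2006.15761.

\bibitem{Milnor} J. Milnor, \emph{Morse theory}, Annals of Mathematics Studies 51, Princeton University Press, 1963.

\bibitem{RS} D.~A. Ramras and M. Stafa, \emph{Hilbert--Poincar\'e series for spaces of commuting elements in Lie groups}, Math. Z. \textbf{292} (2019), 591--610; arXiv:1704.05793.

\bibitem{ST} G.~C. Shephard and J.~A. Todd, \emph{Finite unitary reflection groups}, Canad. J. Math. \textbf{6} (1954), 274--304.

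\bibitem{Spanier} E.~H. Spanier, \emph{Algebraic topology}, McGraw-Hill, 1966.

\bibitem{Tymoczko} J.~S. Tymoczko, \emph{Permutation actions on equivariant cohomology}, arXiv:0706.0460.

\end{thebibliography}

\end{document}
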